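\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ff}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Uniform subsequential estimates]{Uniform subsequential estimates\\ by successive approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of a theorem of Brixey, Causey, and Frankart: if each weakly null sequence in the unit ball of a Banach space has a subsequence dominated by a subsequence of a given seminormalized, right dominant basis, then one domination constant serves for all of them. The proof covers arbitrary subsequential spaces and the ordinal-quantified form of the theorem. It consists of a gliding hump followed by the iteration from the open mapping theorem, and it uses no ordinals, trees, or Ramsey theory. We also recover the companion result on spreading models and a theorem of Freeman.
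\end{abstract}

\maketitle

\section{Introduction}

The Principle of Uniform Boundedness turns a bound which depends on the vector into a bound valid on the whole unit ball. Upper estimates for subsequences of weakly null sequences improve in the same way, but the known proofs are much longer than that of the classical principle. The purpose of this note is to give a short one. A sequence $(x_n)$ is $C$-\emph{dominated} by a sequence $(y_n)$, possibly in another space, if
$$\Bigl\|\sum_n a_nx_n\Bigr\|\leq C\Bigl\|\sum_n a_ny_n\Bigr\|$$
for all finitely supported scalars $(a_n)$. It is \emph{dominated} by $(y_n)$ if this holds for some $C$.

The first results of this kind are due to Knaust and Odell, who treated the bases of $c_0$ \cite{KO1} and of $\ell_p$, $1<p<\infty$ \cite{KO2}. Freeman \cite{F} removed the restriction on the basis.

\begin{theorem}[Freeman]\label{Freeman}
Suppose that each normalized, weakly null sequence in a Banach space $X$ has a subsequence dominated by a fixed seminormalized Schauder basis $(v_n)$. Then the subsequences can be chosen with a common domination constant.
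\end{theorem}

Brixey, Causey, and Frankart \cite{BCF} allowed a passage to a subsequence of the basis as well. A basis $(g_n)$ is \emph{right dominant} if $(g_{m_n})$ is dominated by $(g_{l_n})$ whenever $(m_n)$ and $(l_n)$ are strictly increasing and $m_n\leq l_n$ for all $n$. It is $r$-\emph{right dominant} if the constant can always be taken to be $r$. By a \emph{subsequential space on} $X$ we mean a linear subspace $R$ of $\ell_\infty(X)$, carrying a norm of its own with closed unit ball $B_R$, such that
\begin{enumerate}[(i)]
\item $R$ is complete,
\item $B_R$ is stable under passage to subsequences,
\item $B_R\subset B_{\ell_\infty(X)}$.
\end{enumerate}
The definition in \cite{BCF} also asks that $c_{00}(X)\subset R$, which we shall not need. The theorem we reprove is the main result of that paper.

\begin{theorem}[Brixey, Causey, Frankart]\label{main}
Let $R$ be a subsequential space on a Banach space $X$, and let $(g_n)$ be a seminormalized, right dominant Schauder basis. Suppose that each $x\in R$ has a subsequence dominated by a subsequence of $(g_n)$. Then, for some constant $C$, each $x\in B_R$ has a subsequence $C$-dominated by a subsequence of $(g_n)$.
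\end{theorem}

The weakly null sequences form a subsequential space under the supremum norm, which gives the principal special case.

\begin{corollary}
With $(g_n)$ as above, suppose that each normalized, weakly null sequence in $X$ has a subsequence dominated by a subsequence of $(g_n)$. Then these subsequences can be chosen with a common domination constant.
\end{corollary}

The proofs in \cite{KO1,KO2,F,BCF} share a plan. One takes sequences $x^1,x^2,\ldots$ with worse and worse constants and shows that a weighted sum of them has no dominated subsequence. The hard part is to keep the tail of the sum from cancelling the bad behavior of its $k$th term. Knaust and Odell, and then Freeman, do this by transferring the problem to $C(K)$, with $K$ countable and compact, and using transfinite induction. In \cite{BCF}, a rank argument for trees locates the first fine Schreier family on which uniformity fails, and uniform estimates on the earlier families control the tail. The closest later work known to us is that of Causey \cite{C}, which extends Theorem \ref{Freeman} to convex block sequences by the same ordinal method.

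We avoid estimating the domination constant of the tail altogether. We call a sequence bad only if its subsequences have large domination constants \emph{after every perturbation of norm at most $1/2$}. With weights $3^{-k}$, the rescaled tail is such a perturbation, so no cancellation can occur. The resulting conclusion is weaker than the one we want: each member of $B_R$ has a subsequence within $1/2$ of a $C$-dominated sequence. We remove the error by iterating and diagonalizing. The remainder in coordinate $n$ then has norm at most $2^{-n}$, and such a remainder is dominated by every seminormalized basis.

The ingredients are classical. Approximating within $1/2$ and iterating is the Banach--Schauder argument for the open mapping theorem, which also underlies Zabreiko's lemma \cite{Z}. The weights $3^{-k}$ are used as in Sokal's proof \cite{S} of the Principle of Uniform Boundedness. Triangular arrays with summable errors appear in \cite{F}, and combining subsequences of $(g_n)$ by taking maxima of indices is a device from \cite{BCF}. Our contribution is to arrange these so that the cancellation problem does not arise.

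Sections 2 and 3 contain the complete proof of Theorem \ref{main} and of its ordinal-quantified form. We do not address the further results of \cite{BCF} on the least ordinal at which uniformity can fail. Sections 4 and 5 give two applications, each of which uses one standard result of Ramsey theory.

\section{Preliminaries}

We write $[\nn]$ for the set of strictly increasing maps $M:\nn\to\nn$. Thus the subsequences of $x=(x_n)$ are the sequences $x\circ M=(x_{M(n)})$, $M\in[\nn]$. Inequalities and maxima in $[\nn]$ are pointwise.

A family $\ff$ of finite subsets of $\nn$ is \emph{hereditary} if it is closed under taking subsets. It is \emph{spreading} if $\{m_1<\dots<m_t\}\in\ff$ implies $\{l_1<\dots<l_t\}\in\ff$ whenever $m_i\leq l_i$ for all $i$. In that case $M(F)\in\ff$ for all $F\in\ff$ and $M\in[\nn]$.

For a seminormalized Schauder basis $g=(g_n)$ there is a constant $b$ such that
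\begin{equation}\label{basis}
\|g_k\|\leq b,\qquad |a_k|\leq b\Bigl\|\sum_n a_ng_n\Bigr\|,\qquad \Bigl\|\sum_{n\geq k}a_ng_n\Bigr\|\leq b\Bigl\|\sum_n a_ng_n\Bigr\|
\end{equation}
for all $k$ and all finitely supported $(a_n)$. The same $b$ works for every subsequence of $g$. The next fact is standard, and we include its proof for completeness.

\begin{proposition}\label{right}
A seminormalized, right dominant basis $g$ is $r$-right dominant for some $r\geq 1$.
\end{proposition}

\begin{proof}
There are $p,K\in\nn$ such that $(g_{m_i})_{i=1}^t$ is $K$-dominated by $(g_{l_i})_{i=1}^t$ for all finite, strictly increasing sequences with $p<m_i\leq l_i$. Otherwise we could choose counterexamples for $K=1,2,\ldots$, each lying beyond all indices already used, and their concatenation would violate right dominance. Now if $M\leq L$ in $[\nn]$, estimating the first $p$ terms separately and using \eqref{basis} shows that $g\circ M$ is $(pb^2+Kb)$-dominated by $g\circ L$.
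\end{proof}

\section{Proof of the main theorem}

Fix $X$, $R$, and $g$ as in Theorem \ref{main}, with constants $b$ and $r$ as in Section 2. Fix also a non-empty, hereditary, spreading family $\ff$. Write $x\leq_C y$ if
$$\Bigl\|\sum_{n\in F}a_nx_n\Bigr\|\leq C\Bigl\|\sum_{n\in F}a_ny_n\Bigr\|$$
for all $F\in\ff$ and all scalars $(a_n)_{n\in F}$. For Theorem \ref{main}, $\ff$ is the family of all finite sets, and this is ordinary $C$-domination. For a sequence $x$ in $X$, put
$$d(x)=\inf\{C>0: x\leq_C g\circ L\text{ for some }L\in[\nn]\},$$
where $\inf\varnothing=\infty$.

\begin{theorem}\label{general}
Suppose that each $x\in R$ has a subsequence $x'$ with $d(x')<\infty$. Then there is a constant $D$ such that each $x\in B_R$ has a subsequence $x'$ with $d(x')\leq D$.
\end{theorem}

When $\ff$ is the fine Schreier family $\ff_\zeta$, $\zeta\leq\omega_1$, the number $\inf_M d(x\circ M)$ is the quantity $\Gamma(\zeta,x)$ of \cite{BCF}. So Theorem \ref{general} contains the ordinal-quantified result \cite[Theorem 3.1]{BCF}.

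We need only the following properties of $d$.

\begin{lemma}\label{rules}
Let $x,y,u^1,u^2,\ldots$ be sequences in $X$.
\begin{enumerate}[(i)]
\item $d(x\circ M)\leq d(x)$ for all $M\in[\nn]$.
\item $d(\lambda x)=|\lambda|d(x)$ for $\lambda\neq0$, and $d(x+y)\leq r(d(x)+d(y))$.
\item If $d(u^k)<C$ for all $k$, and $\|x_n-\sum_{k=1}^n2^{1-k}u^k_n\|\leq2^{-n}$ for all $n$, then $d(x)\leq b(2rC+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Since $\ff$ is spreading, $x\leq_C g\circ L$ implies $x\circ M\leq_C g\circ L\circ M$.

$(ii)$ Homogeneity is clear. If $x\leq_{C_1}g\circ L_1$ and $y\leq_{C_2}g\circ L_2$, then $x+y\leq_{r(C_1+C_2)}g\circ\max(L_1,L_2)$.

$(iii)$ Choose $L_k\in[\nn]$ with $u^k\leq_C g\circ L_k$, and define $L\in[\nn]$ by $L(n)=\max_{k\leq n}L_k(n)$. Let $F\in\ff$ and $\|\sum_{n\in F}a_ng_{L(n)}\|\leq1$. The set $F_k=F\cap[k,\infty)$ belongs to $\ff$, and $L_k\leq L$ on $F_k$. Right dominance and \eqref{basis} therefore give
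$$\Bigl\|\sum_{n\in F_k}a_nu^k_n\Bigr\|\leq rC\Bigl\|\sum_{n\in F_k}a_ng_{L(n)}\Bigr\|\leq brC.$$
Since $|a_n|\leq b$ for $n\in F$,
\[
\Bigl\|\sum_{n\in F}a_nx_n\Bigr\|\leq\sum_{k=1}^\infty2^{1-k}\Bigl\|\sum_{n\in F_k}a_nu^k_n\Bigr\|+\sum_{n\in F}2^{-n}|a_n|\leq 2brC+b.\qedhere
\]
\end{proof}

The gliding hump gives the theorem up to an error of $1/2$.

\begin{lemma}\label{half}
Under the hypothesis of Theorem \ref{general}, there is a constant $C$ such that each $x\in B_R$ has a subsequence of the form $y+\frac12z$, where $d(y)<C$ and $z\in B_R$.
\end{lemma}

\begin{proof}
Call a member of $B_R$ $C$-\emph{bad} if it has no subsequence of this form, and suppose that $C$-bad sequences exist for every $C$. Subsequences of $C$-bad sequences are $C$-bad, so the hypothesis provides, for every $C$, a $C$-bad sequence on which $d$ is finite.

Recursively choose a $C_k$-bad sequence $x^k\in B_R$ with $d(x^k)<\infty$, where
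$$s^k=\sum_{j=1}^{k-1}3^{-j}x^j\qquad\text{and}\qquad C_k=3^kr\bigl(k+d(s^k)\bigr).$$
Here $s^1=0$, and each $C_k$ is finite by Lemma \ref{rules}$(ii)$. As $R$ is complete, $x=\sum_{k=1}^\infty3^{-k}x^k$ belongs to $R$. Hence $d(x\circ M)<k$ for some $M\in[\nn]$ and $k\in\nn$. For this $k$,
$$x^k=y+\tfrac12z,\qquad\text{where}\quad y=3^k(x-s^k)\quad\text{and}\quad z=-2\sum_{j=1}^\infty3^{-j}x^{k+j}\in B_R.$$
Then $z\circ M\in B_R$, while Lemma \ref{rules}$(i)$ and $(ii)$ give
$$d(y\circ M)\leq3^kr\bigl(d(x\circ M)+d(s^k)\bigr)<C_k.$$
So $x^k$ is not $C_k$-bad, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $C$ from Lemma \ref{half} and let $x\in B_R$. Starting from $z^0=x$, apply that lemma repeatedly to obtain $P_k\in[\nn]$, $z^k\in B_R$, and $y^k$ with $d(y^k)<C$ such that
\begin{equation}\label{step}
z^{k-1}\circ P_k=y^k+\tfrac12z^k\qquad(k\geq1).
\end{equation}
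To diagonalize, define for $k\geq0$
$$Q_k(n)=\begin{cases}n,& n\leq k,\\ (P_{k+1}\circ\dots\circ P_n)(n),& n>k.\end{cases}$$
Each $Q_k$ is strictly increasing, because $P_{n+1}(n+1)>n$. For $1\leq k\leq n$ we have $Q_{k-1}(n)=P_k(Q_k(n))$, so coordinate $Q_k(n)$ of \eqref{step} reads
$$z^{k-1}_{Q_{k-1}(n)}=y^k_{Q_k(n)}+\tfrac12z^k_{Q_k(n)}.$$
Multiply by $2^{1-k}$ and sum over $k=1,\ldots,n$. The sum telescopes to
$$x_{Q_0(n)}=\sum_{k=1}^n2^{1-k}y^k_{Q_k(n)}+2^{-n}z^n_n.$$
Now $\|z^n_n\|\leq1$, and $d(y^k\circ Q_k)<C$ by Lemma \ref{rules}$(i)$. Lemma \ref{rules}$(iii)$, with $u^k=y^k\circ Q_k$, yields $d(x\circ Q_0)\leq b(2rC+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} to the family of all finite subsets of $\nn$. Any constant larger than $D$ has the required property.
\end{proof}

\section{Spreading models}

A bounded sequence $x$ \emph{generates the spreading model} $f=(f_i)$, a sequence in a seminormed space, if
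$$\lim_{n_1\to\infty}\cdots\lim_{n_m\to\infty}\Bigl\|\sum_{i=1}^ma_ix_{n_i}\Bigr\|=\Bigl\|\sum_{i=1}^ma_if_i\Bigr\|$$
for all $m$ and all scalars $(a_i)_{i=1}^m$. These are the $*$-spreading models of \cite{BCF}. Every subsequence of $x$ then generates $f$ as well. By the theorem of Brunel and Sucheston \cite{BS}, every bounded sequence has a subsequence $x$ which generates a spreading model $f$ and satisfies
\begin{equation}\label{close}
\biggl|\Bigl\|\sum_{i=1}^ma_ix_{n_i}\Bigr\|-\Bigl\|\sum_{i=1}^ma_if_i\Bigr\|\biggr|\leq\max_i|a_i|\qquad\text{whenever }m\leq n_1<\dots<n_m.
\end{equation}
The next result is from \cite[Section 4]{BCF}, and we deduce it along the same lines.

\begin{theorem}
Let $R$ and $g$ be a subsequential space and a seminormalized, right dominant basis. Suppose that each spreading model generated by a member of $R$ is dominated by one generated by a subsequence of $g$. Then there is a constant $C$ such that $f$ is $C$-dominated by $e$ whenever $f$ is generated by a member of $B_R$ and $e$ is generated by a subsequence of $g$.
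\end{theorem}

\begin{proof}
Let $\ff$ consist of $\varnothing$ and all sets $F$ with $|F|\leq\min F$. Any member of $R$ has a subsequence $x$ with a spreading model $f$ as in \eqref{close}. By hypothesis, $f$ is $K$-dominated, for some $K$, by the spreading model of some $g\circ L$. After passing to a subsequence, $g\circ L$ and its model also satisfy \eqref{close}. These two estimates and \eqref{basis} give $d(x)\leq K+(K+1)b$. So Theorem \ref{general} applies and provides a constant $D$.

Now let $x\in B_R$ generate $f$ and let $g\circ L$ generate $e$. Choose $M,N\in[\nn]$ with $x\circ M\leq_{D+1}g\circ N$. Since $N\leq L\circ N$, we have $x\circ M\leq_{r(D+1)}g\circ L\circ N$. Taking iterated limits shows that $f$ is $r(D+1)$-dominated by $e$.
\end{proof}

\section{Freeman's theorem}

The same argument proves Theorem \ref{Freeman}, and with it the theorems of Knaust and Odell. We give the version for subsequential spaces, which is contained in \cite{C}. Let $v$ be any seminormalized Schauder basis, with constant $b$ as in \eqref{basis}, and put
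$$h(x)=\inf\{C>0:\text{every subsequence of $x$ is $C$-dominated by }v\}.$$
We identify $M\in[\nn]$ with its range and write $[M]$ for the set of infinite subsets of $M$. We use the Galvin--Prikry theorem \cite{GP}: if $\mathcal A\subset[\nn]$ is Borel in the topology of pointwise convergence, then every $M\in[\nn]$ has an infinite subset $N$ such that $[N]\subset\mathcal A$ or $[N]\cap\mathcal A=\varnothing$. The following lemma and its proof are Freeman's \cite[Section 2]{F}.

\begin{lemma}\label{ramsey}
Let $x\in B_{\ell_\infty(X)}$. If each subsequence of $x$ has a further subsequence dominated by $v$, then $h(x\circ M)<\infty$ for some $M\in[\nn]$.
\end{lemma}

\begin{proof}
Suppose not. The sets $\mathcal A_k=\{M: x\circ M\text{ is $k^2$-dominated by }v\}$ are closed, so there are $M_1\supset M_2\supset\cdots$ with $[M_k]\cap\mathcal A_k=\varnothing$. Choose a subsequence $N$ of $(M_n(n))_{n=1}^\infty$ and a constant $K$ such that $x\circ N$ is $K$-dominated by $v$. Replacing the first $k$ terms of $N$ by those of $M_k$ gives $N_k\in[M_k]$ such that $x\circ N_k$ is $(K+2bk)$-dominated by $v$. For large $k$ this means that $N_k\in\mathcal A_k$, a contradiction.
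\end{proof}

\begin{theorem}
Suppose that each member of a subsequential space $R$ has a subsequence dominated by $v$. Then there is a constant $D$ such that each $x\in B_R$ has a subsequence $x'$ with $h(x')\leq D$.
\end{theorem}

\begin{proof}
By Lemma \ref{ramsey} and scaling, each member of $R$ has a subsequence on which $h$ is finite. The proofs of Lemma \ref{half} and Theorem \ref{general} use $d$ only through $d(0)=0$ and Lemma \ref{rules}. So it suffices to check that lemma for $h$, with $r=1$. Parts $(i)$ and $(ii)$ are immediate. For $(iii)$, let $M\in[\nn]$ and let $(a_n)$ be finitely supported with $\|\sum_na_nv_n\|\leq1$. Each set $\{n:M(n)\geq k\}$ is a tail of $\nn$, so \eqref{basis} gives
\[
\Bigl\|\sum_na_nx_{M(n)}\Bigr\|\leq\sum_{k=1}^\infty2^{1-k}\Bigl\|\sum_{n:\,M(n)\geq k}a_nu^k_{M(n)}\Bigr\|+\sum_n2^{-M(n)}|a_n|\leq2bC+b.\qedhere
\]
\end{proof}

\end{document}
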